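# Magnetic Black Branes: A Sharp Third Law of Thermodynamics from the Null Energy Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the null energy condition (NEC) implies the third law of thermodynamics for static homogeneous black branes in Einstein-dilaton theories with form fields. The result holds in any dimension and for any potential and coupling functions. The directions occupied by the fluxes define a convex cone in $\mathbb R^{D-2}$. Let $\alpha$ be the squared distance from $(1,\dots,1)$ to this cone. If $\alpha>0$, the entropy density obeys $s\le C\,T^\alpha$ with an explicit constant, and the exponent is optimal. If $\alpha=0$, there is a theory that obeys the NEC and has nonzero entropy at $T=0$. We prove the bound for branes in a cavity and for potential reconstruction families with arbitrary warp and anisotropy factors. Under additional assumptions on the couplings we also prove it for asymptotically AdS branes at fixed magnetic fields. For Models I, II and III of Aref'eva, Rannu and Zlobin the exponents are $1/3$, $1/3$ and $1$.

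## 1 Introduction

Black branes supported by magnetic fields are standard gravity duals of anisotropic plasmas. Two basic tests of such a background are the NEC and the third law of thermodynamics. By the third law we mean that $s\to0$ along any family of solutions on which $T\to0$. The NEC alone does not ensure this, as the Reissner–Nordström brane shows.

Aref'eva, Rannu and Zlobin [1] compared the two conditions in three magnetic models with specified metric functions. They proved that the NEC implies the third law in their $D=6$ Model III, and found no correlation between the conditions in their $D=5$ Models I and II. Other explicit families, in arbitrary dimension, were examined in [2]. Anisotropic scaling solutions and their entropy laws are studied in [3, 4]. For one magnetic field in AdS$_5$, D'Hoker and Kraus obtained $s\propto T$ at low temperature from a numerical flow to BTZ$\,\times\mathbb R^2$ [5], and they discussed the third law in [6].

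The closest general argument known to us is that of Iizuka and Maeda [7]. They used the Raychaudhuri equation in four dimensions to argue that anisotropic stress at the horizon drives its area to zero in the extremal limit. The same equation underlies holographic $c$-functions [8, 9, 10]. Thermodynamic inequalities for isotropic planar branes were recently derived from the NEC in [11].

In this paper we replace the model-by-model comparison by a necessary and sufficient criterion with an optimal rate. Let $\chi_a\in\{0,1\}^{D-2}$ mark the directions occupied by the $a$-th flux. The energy condition confines the null components of the stress tensor to a cone $\mathcal C$ built from the $\chi_a$. We prove

$$
s\le C\,T^{\alpha},\qquad \alpha=\operatorname{dist}^2\big((1,\dots,1),\,\mathcal C\big). \tag{1.1}
$$

The proof combines the Raychaudhuri equation with radial charges of the type used in [1, 12]. To our knowledge, the resulting monotonic quantity, the exponent (1.1) and the bounds below are new.

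Section 2 sets up the equations and the cone. Section 3 proves the bound and its optimality. Sections 4 and 5 treat potential reconstruction and asymptotically AdS branes. Section 6 applies the results to particular models, and Section 7 summarizes them. Appendices A and B prove the estimates of Section 5.

## 2 Action and Metric

Put $d=D-2$ and consider

$$
\int d^Dx\,\sqrt{-g_D}\left[R-\sum_{a=1}^K\frac{f_a(\phi)}{2\,p_a!}F_a^2-\frac12(\partial\phi)^2-V(\phi)\right]. \tag{2.1}
$$

Each $F_a=q_a\,dx^{i_1}\wedge\dots\wedge dx^{i_{p_a}}$ is a magnetic form of rank $p_a\ge1$ along a set $I_a\subset\{1,\dots,d\}$. We write $\chi_a\in\mathbb R^d$ for the indicator vector of $I_a$, and $\mathbf 1=(1,\dots,1)$.

We use the general diagonal metric of [1] in two forms:

$$
ds^2=\mathfrak B^2(z)\Big(-g\,dt^2+\sum_i\mathfrak g_i\,dx_i^2+\frac{dz^2}{g}\Big)
=-U\,dt^2+\sum_ie^{2u_i}dx_i^2+\frac{d\lambda^2}{U}. \tag{2.2}
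$$

Here $d\lambda=-\mathfrak B^2dz$, so $\lambda$ grows outward. All fields depend on $\lambda$ only, and a prime denotes $d/d\lambda$. Define

$$
\sigma=\mathbf 1\cdot u,\qquad S=e^\sigma,\qquad A_a=e^{\chi_a\cdot u},\qquad \varepsilon_a=\frac{f_aq_a^2}{2A_a^2}.
$$

A *black brane* is a solution that is $C^2$ up to a horizon $\lambda_h$, with $U(\lambda_h)=0$ and $U>0$ outside. Its temperature and entropy density are

$$
T=\frac{U'(\lambda_h)}{4\pi}>0,\qquad s=\frac{S_h}{4},\qquad S_h=S(\lambda_h).
$$

### 2.1 Einstein Equations

The Ricci tensor of (2.2) is

$$
R^t_t=-\frac{(SU')'}{2S},\qquad R^i_i=-\frac{(SUu_i')'}{S},\qquad R^\lambda_\lambda=R^t_t-U\big(\sigma''+|u'|^2\big). \tag{2.3}
$$

As in [1], $G_{\mu\nu}=T_{\mu\nu}$. The $a$-th flux contributes $+\varepsilon_a/2$ to $T^i_i$ for $i\in I_a$, and $-\varepsilon_a/2$ to the other diagonal components. The dilaton contributes $\pm U\phi'^2/4-V/2$, with the plus sign for $T^\lambda_\lambda$ only.

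Introduce the radial charges $Q_i=S(U'-2Uu_i')$. The combinations $G^i_i-G^t_t$, $G^\lambda_\lambda-G^t_t$ and $G^\lambda_\lambda+G^t_t$ give all the Einstein equations:

$$
Q'=2S\rho,\qquad \rho\equiv\sum_a\varepsilon_a\chi_a, \tag{2.4}
$$

$$
\sigma''+|u'|^2=-\tfrac12\phi'^2, \tag{2.5}
$$

$$
(US')'=S\Lambda,\qquad \Lambda\equiv-V-\sum_a\varepsilon_a. \tag{2.6}
$$

At the horizon every $Q_i$ equals $Q_0\equiv4\pi TS_h$. The form equations hold identically. The dilaton equation follows from the Bianchi identity wherever $\phi'\neq0$.

An electric Maxwell field is included as well. Its equation gives $SfA_t'=q$, and it enters (2.4)–(2.6) with $\chi=\mathbf 1$ and $\varepsilon=q^2/(2fS^2)$.

### 2.2 Null Energy Condition and the Flux Cone

The NEC is equivalent to $\phi'^2\ge0$ together with $\rho_i\ge0$ for all $i$. It does not force every $f_a$ to be non-negative [1]. We therefore consider two closed convex cones:

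$$
\mathcal C_{\rm NEC}=\operatorname{span}\{\chi_a\}\cap\mathbb R_{\ge0}^d,\qquad
\mathcal C_+=\Big\{\sum_aw_a\chi_a:\ w_a\ge0\Big\}\subset\mathcal C_{\rm NEC}.
$$

A brane is *$\mathcal C$-admissible* if $\phi'^2\ge0$ and $\rho\in\mathcal C$ outside the horizon. Thus $\mathcal C_{\rm NEC}$-admissibility is exactly the NEC. Branes with a real dilaton and $f_a\ge0$ are $\mathcal C_+$-admissible.

Let $\mathcal C$ be either cone, and let $\mathbf 1-n$ be its point nearest to $\mathbf 1$. Define

$$
\alpha=|n|^2=\operatorname{dist}^2(\mathbf 1,\mathcal C)\in[0,d]. \tag{2.7}
$$

We write $\alpha_{\rm NEC}\le\alpha_+$ when the cone matters. The nearest point of a convex cone satisfies $n\cdot c\le0$ for all $c\in\mathcal C$, and $n\cdot(\mathbf 1-n)=0$. For $\alpha>0$ put $k=n/\alpha$ and $\beta=1/\alpha$. Then

$$
\mathbf 1\cdot k=1,\qquad k\cdot c\le0\quad(c\in\mathcal C),\qquad |k|^2=\beta. \tag{2.8}
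$$

Any vector $\tilde k$ with the first two properties satisfies $1\le\tilde k\cdot n\le|\tilde k|\sqrt\alpha$. Hence $k$ is the shortest such vector.

## 3 Entropy Bound

### 3.1 A Monotonic Quantity

Fix a radius $\lambda_c>\lambda_h$ and mark values there by the subscript $c$. Let $\eta=S_h/S_c$, and let $T_c=T/\sqrt{U_c}$ be the local temperature.

**Proposition 1.** *Let $\alpha>0$. Suppose that a black brane is $\mathcal C$-admissible on $[\lambda_h,\lambda_c]$ and that $\sigma'_c>0$. Then*

$$
(1+\beta)\,U_c\,\sigma_c'\le4\pi T\,\big(\eta^{-\beta}-\eta\big), \tag{3.1}
$$

$$
(4\pi T_c)^2\ \ge\ (1+\beta)\,\Lambda_c\,\frac{\eta^{2\beta}}{1-\eta^{1+\beta}}. \tag{3.2}
$$

*Equality in either inequality forces $\phi'=0$ on $[\lambda_h,\lambda_c]$ and, after a shift of $\lambda$,*

$$
e^{u_i}\propto\lambda^{n_i},\qquad U\propto\lambda^2\big[1-(\lambda_h/\lambda)^{\alpha+1}\big]. \tag{3.3}
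$$

**Proof.** By (2.5), $\sigma''\le0$, so $\sigma'>0$ on the whole interval. By (2.4) and (2.8), $k\cdot Q$ starts at $Q_0$ and does not increase. Thus $k\cdot Q\le Q_0$.

Expand $(US')'=S(U'\sigma'+U\sigma'^2+U\sigma'')$. Substitute $SU'=k\cdot Q+2SU\,k\cdot u'$ and (2.5), and complete the square:

$$
2\sigma'\,k\cdot u'-|u'|^2=\beta\sigma'^2-|u'-\sigma'k|^2 .
$$

In terms of $Z=Q_0+(1+\beta)US'$, the result is

$$
(US')'=\sigma'Z-\mathcal D,\qquad
\mathcal D=\sigma'(Q_0-k\cdot Q)+SU\Big(|u'-\sigma'k|^2+\tfrac12\phi'^2\Big)\ge0. \tag{3.4}
$$

It follows that

$$
\big(Z\,S^{-1-\beta}\big)'=-(1+\beta)\,S^{-1-\beta}\,\mathcal D\le0. \tag{3.5}
$$

Since $Z=Q_0$ at the horizon, $Z_c\le Q_0\,\eta^{-1-\beta}$. Subtracting $Q_0$ and dividing by $S_c$ gives (3.1).

Next, (2.6) and (3.4) give $S\Lambda\le\sigma'Z$. The definition of $Z$ gives $(1+\beta)US\sigma'=Z-Q_0>0$. Therefore

$$
(1+\beta)\,U_cS_c^2\Lambda_c\le Z_c(Z_c-Q_0)\le Q_0^2\,\eta^{-1-\beta}\big(\eta^{-1-\beta}-1\big).
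$$

With $Q_0/S_c=4\pi T\eta$, this is (3.2).

Equality in either case requires $\mathcal D\equiv0$. Then $\phi'=0$ and $u'=\sigma'k$, so (2.5) becomes $(S^\beta)''=0$. We may take $S^\beta\propto\lambda$, which gives $e^{u_i}\propto\lambda^{n_i}$. Solving $Z=Q_0(S/S_h)^{1+\beta}$ for $U$ completes (3.3). ∎

The hypothesis $\sigma_c'>0$ says that the area grows outward at $\lambda_c$. It is automatic if the solution continues, with $\phi'^2\ge0$, to a boundary where $S\to\infty$, because $\sigma$ is concave.

### 3.2 Third Law of Thermodynamics

Place the brane in a cavity, as in York's canonical ensemble [13]. Fix the charges $q_a$, the dilaton $\phi_c$ and the spatial metric on the wall. Then

$$
\Lambda_c=-V(\phi_c)-\sum_a\varepsilon_a(\lambda_c)
$$

is determined by these data and is the same for all states. It is positive when the negative potential dominates the flux energy at the wall, as it does near an AdS boundary. For $\Lambda_c>0$, inequality (3.2) gives

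$$
s\le\frac{S_c}{4}\left(\frac{4\pi T_c}{\sqrt{(1+1/\alpha)\,\Lambda_c}}\right)^{\alpha}. \tag{3.6}
$$

This is the third law with an explicit rate. It holds for every admissible brane with $\sigma_c'>0$, on stable and unstable branches alike. Its constant does not depend on the behavior of $V$ and $f_a$ inside the cavity.

For integer $\alpha$, equality in (3.2) is the equation of state of the planar AdS$_{\alpha+2}$ black hole in a cavity. In this sense $\alpha$ counts the spatial dimensions left free by the fluxes, although it can be fractional.

### 3.3 Optimality and the Converse

**Proposition 2.** *Fix the sets $I_a$ and let $\mathcal C$ be either cone. Some of the charges are allowed to vanish.*

1. *If $\alpha>0$, then for every $\alpha'>\alpha$ there is a theory (2.1) with a family of $\mathcal C$-admissible branes for which $s\propto T^{\alpha'}$. For $\mathcal C=\mathcal C_+$ there is also a theory with constant $V$ and $f_a$ whose branes saturate (3.1) and (3.2) and have $s\propto T^\alpha$.*
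2. *If $\alpha=0$, there is a theory (2.1) with a family of $\mathcal C$-admissible branes, at fixed wall data with $\Lambda_c>0$ and $\sigma_c'>0$, along which $T_c\to0$ and $s\to1/4$.*

**Proof.** (1) We use scaling solutions of a familiar type [1, 2, 3, 4]. Given weights $w_a$ and a number $\gamma>1/2$, put

$$
v=\mathbf 1-\sum_aw_a\chi_a,\qquad \Delta=\mathbf 1\cdot v,\qquad \kappa=\gamma(\Delta+2)-1,
$$

and assume $\Delta>0$. Take

$$
e^{u_i}=\lambda^{\gamma v_i},\qquad U=\lambda^{2\gamma}\big[1-(\lambda_h/\lambda)^\kappa\big]. \tag{3.7}
$$

Then $Q_i=2\gamma(1-v_i)\lambda^\kappa+\text{const}$ and $US'=\gamma\Delta(\lambda^\kappa-\lambda_h^\kappa)$. So (2.4)–(2.6) hold with

$$
\varepsilon_a=\gamma\kappa w_a\lambda^{2\gamma-2},\qquad
\phi'^2=\frac{2\gamma(\Delta-\gamma|v|^2)}{\lambda^2},\qquad
\Lambda=\gamma\kappa\Delta\,\lambda^{2\gamma-2}. \tag{3.8}
$$

The thermodynamic quantities are $4\pi T=\kappa\lambda_h^{2\gamma-1}$ and $4s=\lambda_h^{\gamma\Delta}$.

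Choose $v=n$, so that $\Delta=|v|^2=\alpha$ and $\rho\propto\mathbf 1-n\in\mathcal C$. For $\mathcal C_+$ take all $w_a\ge0$. Switch off the fields with $w_a=0$.

If $\gamma<1$, then $\phi\propto\ln\lambda$ is real and invertible. The relations $f_aq_a^2=2\varepsilon_aA_a^2$ and $V=-\Lambda-\sum_a\varepsilon_a$ then define exponential functions of $\phi$. They do not depend on $\lambda_h$, so the whole family belongs to one theory. Its entropy exponent $\gamma\alpha/(2\gamma-1)$ takes every value in $(\alpha,\infty)$ as $\gamma$ ranges over $(1/2,1)$.

Now let $\mathcal C=\mathcal C_+$ and $\gamma=1$. In the sum $\sum_aw_a\,n\cdot\chi_a=n\cdot(\mathbf 1-n)=0$ every term is non-positive. Hence $n\cdot\chi_a=0$ and $A_a=1$ whenever $w_a>0$. Therefore $\phi$, $f_a$ and $V$ are constant, and the dilaton equation is trivial. All three terms of $\mathcal D$ vanish, so both bounds are saturated.

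(2) Write $\mathbf 1=\sum_aw_a\chi_a$, with $w_a\ge0$ in the case of $\mathcal C_+$. We let the dilaton compensate for the different ranks of the forms, as in [14]. Take $1/2<\gamma<1$, $\kappa=\gamma(d+2)-1$, $m>2$ and

$$
e^{u_i}=\lambda^\gamma,\qquad U=\lambda^{2\gamma}\big(1-m\lambda^{-\kappa}+\lambda^{-2\kappa}\big). \tag{3.9}
$$

Then $Q_i=\kappa(m-2\lambda^{-\kappa})$ and $US'=\gamma d\,(\lambda^\kappa-m+\lambda^{-\kappa})$. The equations hold with

$$
\varepsilon_a=w_a\kappa^2\lambda^{2\gamma-2-2\kappa},\qquad
\phi=\sqrt{2d\gamma(1-\gamma)}\,\ln\lambda,\qquad
\Lambda=\gamma d\kappa\,\lambda^{2\gamma-2}\big(1-\lambda^{-2\kappa}\big).
$$

None of these depends on $m$, so they again define one theory. Moreover $\rho$ is a positive multiple of $\mathbf 1\in\mathcal C$, and $\Lambda_c>0$ at any wall $\lambda_c>1$.

The outer horizon satisfies $\lambda_h^\kappa+\lambda_h^{-\kappa}=m$, and $4\pi T=\kappa\lambda_h^{2\gamma-1}(1-\lambda_h^{-2\kappa})$. As $m\downarrow2$ we get $\lambda_h\to1$, $T\to0$ and $s\to1/4$, while $U_c$ has a positive limit. ∎

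Propositions 1 and 2 give the criterion. **The NEC implies the third law in all theories with given flux directions if and only if $\mathbf 1\notin\operatorname{span}\{\chi_a\}$.** For non-negative couplings, the condition is $\mathbf 1\notin\mathcal C_+$.

## 4 Potential Reconstruction with Arbitrary Warp and Anisotropy Factors

In the approach of [1, 2], one fixes $\mathfrak B(z)$ and $\mathfrak g_i(z)$ and solves for $g(z;z_h)$ with $g(0^+)=1$ and $g(z_h)=0$. The reconstructed $V$ and $f_a$ may depend on $z_h$, so this setting needs a separate argument.

The condition $\alpha_{\rm NEC}>0$ holds exactly when some vector $\ell$ has $\mathbf 1\cdot\ell=1$ and $\ell\cdot\chi_a=0$ for all $a$. By Appendix C of [1], this is the condition for $g$ to obey a source-free second-order equation. In our notation that equation integrates to $\ell\cdot Q=Q_0$, and its solution is the quadrature of [1]:

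$$
g(z;z_h)=Q_0\,\mathfrak G(z)\,J(z,z_h),\qquad
\mathfrak G=\prod_i\mathfrak g_i^{\ell_i},\qquad
J(z,z_h)=\int_z^{z_h}\frac{d\xi}{S(\xi)\,\mathfrak G(\xi)}. \tag{4.1}
$$

**Proposition 3.** *Let $\alpha=\alpha_{\rm NEC}>0$. Let $\mathfrak B$ and $\mathfrak g_i$ be any smooth positive functions such that $S\to\infty$ as $z\to0$. Fix one member of the family, with horizon $z_0$, and a point $z_c<z_0$. Then every member with $z_h\ge z_0$ that obeys the NEC satisfies*

$$
s\le\frac{S(z_c)}{4}\left(\frac{4\pi T}{(1+1/\alpha)\,g(z_c;z_0)\,|\partial_z\sigma(z_c)|}\right)^{\alpha}. \tag{4.2}
$$

*The coefficient of $T^\alpha$ is finite and independent of $z_h$.*

**Proof.** For $0<\delta<z_c$, formula (4.1) gives

$$
\frac{g(z_c;z_h)}{g(\delta;z_h)}=\frac{\mathfrak G(z_c)}{\mathfrak G(\delta)}\left[1-\frac{J(\delta,z_c)}{J(\delta,z_h)}\right].
$$

The right-hand side increases with $z_h$. Letting $\delta\to0$, we obtain $g(z_c;z_h)\ge g(z_c;z_0)>0$. This step does not require $J$ to converge at the boundary.

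The NEC and $S\to\infty$ give $\sigma'>0$. Hence $U\sigma'=g\,|\partial_z\sigma|>0$ at $z_c$. Insert this into (3.1) and drop the term $-\eta$. ∎

The families (3.7) and (3.9) are of the reconstruction form, with $\mathfrak B=\lambda^\gamma$, $z=\lambda^{1-2\gamma}/(2\gamma-1)$ and $g(0^+)=1$. So the criterion and the exponent are optimal in this setting too.

## 5 Asymptotically AdS Black Branes

We now remove the wall and work in a fixed theory. Put $y=S^{1/d}$. We call a brane *asymptotically AdS* if it extends to $\lambda=\infty$ with

$$
Ue^{-2u_i}\to1,\qquad y'\to1/L. \tag{5.1}
$$

Suppose that the dilaton is real and that $0\le f_a(\phi)\le\bar f_a$. Define the magnetic scales by

$$
(M_aL)^{2p_a}=\bar f_aq_a^2L^2,\qquad M=\max_aM_a.
$$

**Proposition 4.** *Let $\alpha=\alpha_+>0$. Assume either that the couplings are constant, $f_a=\bar f_a$, or that the fluxes overlap in the sense that*

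$$
d\,|I_a\cap I_b|\ge(p_a-1)\,p_b\qquad\text{for all }a,b. \tag{5.2}
$$

*Then, for any potential $V$, every asymptotically AdS black brane satisfies*

$$
s\le\frac{L^d}{4}\,\tau^\alpha\big(\tau+2\sqrt2\,KM\big)^{d-\alpha},\qquad \tau=\frac{8\pi T}{d+1}. \tag{5.3}
$$

The proof is in Appendix A. The bound does not depend on the source or the expectation value of the operator dual to $\phi$. It scales as $T^d$ at high temperature and as $T^\alpha M^{d-\alpha}$ at low temperature.

Without a dilaton there is a matching lower bound, proved in Appendix B.

**Proposition 5.** *Let $\phi$ be constant, $V=-d(d+1)/L^2$, and $f_a=\bar f_a>0$. Suppose that $\alpha=\alpha_+>0$ and that $n\cdot\chi_a=0$ for all $a$. Write $\mathbf 1-n=\sum_aw_a\chi_a$ with $w_a\ge0$. Then every asymptotically AdS black brane satisfies*

$$
s\ge c\,L^d\,T^\alpha\prod_aM_a^{p_aw_a}, \tag{5.4}
$$

*where $c>0$ depends only on $d$, the sets $I_a$ and the weights $w_a$.*

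In these theories, at fixed nonzero charges, $s/T^\alpha$ therefore lies between two positive constants for $T\le M$.

## 6 Particular Models

Table 1 lists the exponents. In each row with $\alpha>0$, the vector $n$ is orthogonal to all $\chi_a$ and $\mathbf 1-n\in\mathcal C_+$. This verifies the entry and shows that $\alpha_{\rm NEC}=\alpha_+$. These rows also satisfy (5.2).

| Fluxes | $d$ | $n$ | $\alpha$ |
|---|---|---|---|
| none | any | $\mathbf 1$ | $d$ |
| one $p$-form | any | $\mathbf 1-\chi$ | $d-p$ |
| $\{1,2\},\{2,3\}$ (Models I, II) | 3 | $(\frac13,-\frac13,\frac13)$ | $\frac13$ |
| $\{3,4\},\{2,3,4\}$ (Model III) | 4 | $(1,0,0,0)$ | $1$ |
| $\{1,2\},\{1,3\},\{2,3\}$ | 3 | $0$ | $0$ |
| any set with an electric Maxwell field | any | $0$ | $0$ |

**Table 1.** Optimal exponent in $s\le CT^\alpha$.

### 6.1 Models I and II: Two Maxwell Fields in D = 5

Model I and the three cases of Model II have the same flux directions up to a permutation. By Proposition 3, the NEC implies $s\le CT^{1/3}$. This holds for all warp and anisotropy factors with $S\to\infty$ at the boundary, including the Gaussian and Lifshitz factors chosen in [1].

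This agrees with the computations of [1]. The independence reported there comes from two kinds of families. In the first, $s\to0$ although the NEC fails. In the second, the NEC holds but $T$ stays away from zero. Proposition 3 rules out the remaining possibility, in which the NEC holds and entropy survives as $T\to0$.

The exponent is attained by (3.7) with $\gamma=1$ and $w_a=2/3$:

$$
ds^2=-U\,dt^2+\lambda^{2/3}(dx_1^2+dx_3^2)+\lambda^{-2/3}dx_2^2+\frac{d\lambda^2}{U},\qquad
U=\lambda^2-\lambda_h^{4/3}\lambda^{2/3}. \tag{6.1}
$$

Here $f_aq_a^2=16/9$, $V=-20/9$, $T=\lambda_h/3\pi$ and $s=\frac14(3\pi T)^{1/3}$. This solution has $\mathfrak g_1\ne1$, so it lies outside the ansätze of Models I and II.

Propositions 4 and 5 show that the same power governs AdS$_5$ Einstein-Maxwell branes with two orthogonal magnetic fields of different $U(1)$ groups. For equal field strengths $B$, the entropy density at low temperature is of exact order $T^{1/3}B^{4/3}$. For a single field they give the order $TB$, in agreement with [5].

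### 6.2 Model III: Magnetic 2- and 3-form Fields in D = 6

The solution of [1] is (3.7) with $\gamma=1$ and $v=(1,1/\nu_1,1/\nu_2,1/\nu_2)$. Its entropy exponent is $1+1/\nu_1+2/\nu_2$, and [1] shows that the NEC makes it positive.

Proposition 3 extends this implication to arbitrary warp and anisotropy factors, in the form $s\le CT$. The 2-form coupling may be negative. The explicit family approaches the optimal exponent as $\nu_1,\nu_2\to\infty$.

### 6.3 Magnetic Maxwell Fields in Any Dimension

If all $p_a=2$, the sets $I_a$ are the edges of a graph on $d$ vertices. Then $\alpha_+=0$ says that the graph has a fractional perfect matching, that is, non-negative edge weights that sum to one at each vertex.

If there is no such matching, the fractional Tutte theorem [15, Section 2.2] gives a vertex set $X$ whose removal leaves a set $Y$ of isolated vertices with $|Y|>|X|$. Put

$$
\tilde k=\frac{\chi_Y-\chi_X}{|Y|-|X|}.
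$$

Every edge meeting $Y$ has its other end in $X$. So $\tilde k$ has the first two properties in (2.8), and $|\tilde k|^2\le d$. Hence

$$
\alpha_+=0\qquad\text{or}\qquad\alpha_+\ge\frac1{D-2}.
$$

For odd $d$ the smallest positive value is attained by the chain $I_j=\{j,j+1\}$. In that case $n=(1,-1,\dots,1)/d$, with $w_j=1-j/d$ for odd $j$ and $w_j=j/d$ for even $j$.

## 7 Discussion

The results are as follows.

- The flux directions alone decide whether the NEC enforces the third law. It does so exactly when $\mathbf 1\notin\operatorname{span}\{\chi_a\}$.
- The optimal rate is $T^\alpha$, with $\alpha$ given by (2.7). For non-negative couplings the bound (3.2) is saturated, and only by the metric (3.3).
- The bound holds in a cavity for arbitrary $V$ and $f_a$, and in potential reconstruction for arbitrary metric factors. It covers all three models of [1].
- For their flux directions and bounded non-negative couplings, the bound also holds with AdS asymptotics at fixed magnetic fields. Without a dilaton, the estimate is two-sided.

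These statements have limits. They do not say that $T=0$ is approached, and the examples of [1] show that the NEC cannot guarantee this. Likewise, Propositions 4 and 5 apply to whichever solutions exist, and we have not proved existence at every temperature. When $\alpha=0$, a particular theory may still obey the third law [2, 7], but the energy condition does not force it. Finally, we have treated only static, diagonal, homogeneous metrics without Chern–Simons terms.

## A Proof of Proposition 4

We apply (3.1) at the radius where $U/y^2=1/2$. The main task is to bound this radius in terms of $T$ and $M$.

**Monotonicity.** By (2.5) and $|u'|^2\ge\sigma'^2/d$, we have $y''/y=(\sigma''+\sigma'^2/d)/d\le0$. With (5.1) this gives $y'\ge1/L$, and so $\sigma'>0$. Integrating (2.4),

$$
Q=Q_0\mathbf 1+\sum_aP_a\chi_a,\qquad P_a=2\int_{\lambda_h}^\lambda S\varepsilon_a\,d\lambda\ge0.
$$

Since $Q_i=SU\,(\ln Ue^{-2u_i})'>0$, condition (5.1) gives $U\le e^{2u_i}$ everywhere.

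Put $\bar Q=\mathbf 1\cdot Q/d$, $Q^\perp=Q-\bar Q\mathbf 1$ and $h=U/y^2$. Then $y^{d+2}h'=\bar Q>0$, so $h$ increases from $0$ to $1$.

**A bound on $\bar Q$.** Let $E_a=US^2/A_a^2$. It vanishes at the horizon, and $P_a'=f_aq_a^2E_a/(SU)$. From the definition of $Q$,

$$
SU'=\bar Q+\frac2dSU\sigma',\qquad 2SUu'=\frac2dSU\sigma'\,\mathbf 1-Q^\perp.
$$

Therefore

$$
SU\frac{E_a'}{E_a}=\bar Q+\chi_a\cdot Q^\perp+\frac{2(d+1-p_a)}{d}SU\sigma'\ \ge\ \bar Q+\chi_a\cdot Q^\perp. \tag{A.1}
$$

The right-hand side equals

$$
Q_0+\frac1d\sum_bP_b\big[d\,|I_a\cap I_b|-(p_a-1)p_b\big].
$$

Under (5.2) it is positive, so $E_a'\ge0$ and $\bar f_aE_a'\ge f_aE_a'$. For constant couplings the last inequality is an identity.

In both cases, multiply (A.1) by $P_a'\ge0$ and sum over $a$. Since $\bar Q'=\sum_ap_aP_a'/d\le\sum_aP_a'$, we obtain

$$
\sum_a\bar f_aq_a^2E_a'\ \ge\ \sum_aP_a'\big(\bar Q+\chi_a\cdot Q^\perp\big)\ \ge\ \bar Q\bar Q'+Q^\perp\cdot(Q^\perp)'.
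$$

At the horizon $\bar Q=Q_0$ and $Q^\perp=0$. Integration gives

$$
\bar Q^2\le Q_0^2+2\sum_a\bar f_aq_a^2E_a. \tag{A.2}
$$

**The radius where $h=1/2$.** Call it $\lambda_c$ and write $y_c=L\mu$. For $\lambda\ge\lambda_c$ we have $e^{2u_i}\ge U\ge y^2/2$. Hence

$$
E_a\le U^{1-p_a}y^{2d}\le2^{p_a-1}y^{2(d+1-p_a)},
$$

and (A.2) yields

$$
\bar Q\le Q_0+\frac1L\sum_a\big(\sqrt2ML\big)^{p_a}y^{d+1-p_a}.
$$

Integrate $h'=\bar Q\,y^{-d-2}$ from $\lambda_c$ to infinity, using $d\lambda\le L\,dy$ and $Q_0\le4\pi Ty_c^d$:

$$
\frac12\le\frac{\tau}{2\mu}+\sum_a\frac1{p_a}\Big(\frac{\sqrt2M}{\mu}\Big)^{p_a}.
$$

If $\mu\ge\sqrt2M$, the sum is at most $\sqrt2KM/\mu$. Whether or not this is so, we conclude that

$$
\mu\le\tau+2\sqrt2\,KM. \tag{A.3}
$$

At $\lambda_c$ we have $U\sigma'=d\,y_cy_c'/2\ge d\mu/2$. Also $(1+\beta)d\ge d+1$, because $\alpha\le d$. So (3.1) gives $\eta\le(\tau/\mu)^\alpha$, and

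$$
4s=\eta\,(L\mu)^d\le L^d\,\tau^\alpha\mu^{d-\alpha}.
$$

With (A.3) this proves (5.3). ∎

## B Proof of Proposition 5

Put $\Lambda_0=d(d+1)/L^2$. The Einstein equations give

$$
R^t_t=-\frac1d\Big(\Lambda_0+\sum_a(p_a-1)\varepsilon_a\Big)<0,\qquad R^i_i=R^t_t+\rho_i.
$$

By (2.3), $SU'$ increases, so $SU'\ge Q_0$. As in Appendix A, $S'>0$. Also $|R^i_i|\le\Lambda_0+\sum_a\varepsilon_a$.

**Flux at the horizon.** At $\lambda_h$, equation (2.6) reads $S\Lambda=U'S'>0$. Thus $\sum_a\varepsilon_a(\lambda_h)<\Lambda_0$, and

$$
A_a^2(\lambda_h)\ge\frac{(M_aL)^{2p_a}}{2d(d+1)}. \tag{B.1}
$$

**A collar of fixed width.** Let $r$ be the proper distance from the horizon. It ranges over $[0,\infty)$ by (5.1). Let $\omega=S\sqrt U$, which increases with $r$. By (2.3),

$$
\frac{du_i}{dr}=-\frac1\omega\int_0^r\omega R^i_i\,dr .
$$

As long as $\sum_a\varepsilon_a\le2\Lambda_0$, this gives $|u_i(r)-u_i(0)|\le3\Lambda_0r^2/2$. Consequently $\varepsilon_a(r)\le\varepsilon_a(0)\,e^{3d\Lambda_0r^2}$.

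By continuity, the condition $\sum_a\varepsilon_a<2\Lambda_0$ therefore persists up to

$$
r_0=\sqrt{\frac{\ln2}{3d\Lambda_0}},
$$

which is a fixed multiple of $L$. On $[0,r_0]$ we have $|u_i(r)-u_i(0)|\le(\ln2)/(2d)$ and $S\le\sqrt2S_h$. Hence

$$
\frac{d\sqrt U}{dr}=\frac{U'}2\ge\frac{Q_0}{2S}\ge\sqrt2\,\pi T,\qquad \sqrt{U(r_0)}\ge\sqrt2\,\pi Tr_0.
$$

**Comparison with the boundary.** Since $k\cdot\chi_a=0$ for all $a$, we have $k\cdot Q=Q_0>0$. So $Ue^{-2k\cdot u}$ increases, and its limit is $1$ by (5.1). Thus $e^{k\cdot u}\ge\sqrt U$ everywhere. Applying this at $r_0$ and using the bound on $u(r_0)-u(0)$, we find

$$
e^{k\cdot u(\lambda_h)}\ge c_1LT, \tag{B.2}
$$

where $c_1>0$ depends only on $d$ and $k$.

Finally, $\mathbf 1=\alpha k+\sum_aw_a\chi_a$. This implies $\sum_ap_aw_a=d-\alpha$ and

$$
S_h=e^{\alpha k\cdot u(\lambda_h)}\prod_aA_a(\lambda_h)^{w_a}.
$$

Inserting (B.1) and (B.2) proves (5.4). ∎
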